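# Sharp leftover bounds and perfect tilings in Komlós' theorem for random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nenadov and Škorić showed that, for $p\ge Cn^{-1/m_2(H)}$ not too large, spanning subgraphs of $G(n,p)$ with minimum degree $(1-1/\chi_{cr}(H)+\gamma)np$ have $H$-tilings missing $O(p^{-m_2(H)})$ vertices. We replace this bound by an explicit function $L_H(n,p)$. For every $H$ containing a cycle, the new bound is optimal up to a constant factor and an additive $O(1/p)$. For $K_s$, the leftover has order $\max\{p^{-2},n^{3-s}p^{1-\binom s2}\}$. We also show that if every vertex lies in a constant fraction of the expected number of copies of $H$, then minimum degree theorems for $H$-factors transfer to all $p\ge Cn^{-1/m_2(H)}$. This answers a question of Nenadov and Škorić.

## 1. Introduction

Throughout, $H$ is a fixed graph on $h$ vertices that contains a cycle, $V=[n]$, and $\Gamma\sim G(n,p)$. An *$H$-tiling* is a family of vertex-disjoint copies of $H$. An *$H$-factor* is a tiling that misses no vertex. Put $\chi=\chi(H)$ and
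$$m_2=\max_{F\subseteq H,\ v(F)\ge3}\frac{e(F)-1}{v(F)-2},\qquad \chi_{cr}=\frac{(\chi-1)h}{h-\sigma(H)},\qquad \Lambda=n^{h-1}p^{e(H)},$$
where $\sigma(H)$ is the least size of a colour class in a proper $\chi$-colouring of $H$.

### Known results

Komlós [11] proved that an $N$-vertex graph of minimum degree at least $(1-1/\chi_{cr})N$ has an $H$-tiling missing $o(N)$ vertices. Shokoufandeh and Zhao [18] replaced $o(N)$ by a constant depending only on $H$. Kühn and Osthus [13] showed that, when $h\mid N$, the minimum degree forcing an $H$-factor is $(1-1/\chi^*(H))N+O(1)$ for an explicit $\chi^*(H)\in\{\chi_{cr},\chi\}$. The case of cliques is the Hajnal–Szemerédi theorem [8].

For spanning subgraphs $G\subseteq\Gamma$, the following hold asymptotically almost surely (a.a.s.).

* Let $p\ge Cn^{-1/m_2}$ and $\delta(G)\ge(1-1/\chi_{cr}+\gamma)np$. Conlon, Gowers, Samotij and Schacht [6] found a tiling missing at most $\gamma n$ vertices. Nenadov and Škorić [15] improved this to $O(p^{-m_2})$ for $p\le(\log n)^{-1/(m_2-1)}$. To our knowledge, this is the best previous bound for general $H$ in this range. They also gave lower bounds, which left a polynomial gap already for $K_4$ and $C_4$.
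* With $\chi$ in place of $\chi_{cr}$, the leftover is $O(p^{-2})$ once $p\ge C(\log n/n)^{1/\Delta(H)}$. This is due to Allen, Böttcher, Ehrenmüller and Taraz [1], following [9] for constant $p$ and [4] for triangles. The recent work [3] needs the same bound on $p$.
* If $\delta(G)\ge(1-1/s+\gamma)np$, $s\mid n$, and every vertex lies in $\Omega(n^{s-1}p^{\binom s2})$ copies of $K_s$, then $G$ has a $K_s$-factor for $p\ge C(\log n/n)^{1/(s-1)}$ [2]. Question 1 of [15] asks whether $p\gg n^{-2/(s+1)}$ suffices.
* Trujić [19] obtained $C_{2k}$- and $C_{2k+1}$-factors for $k\ge 2$, $p\ge Cn^{-(k-1)/k}$ and $\delta(G)\ge(1-1/\chi+\gamma)np$.

### New results

For $r\in V(H)$, define
$$L_r(n,p)=\max\Big(\{1/p\}\cup\big\{n^{3-v(F)}p^{1-e(F)}:\ F\subseteq H,\ r\in V(F),\ e(F-r)\ge1\big\}\Big),$$
and let $L=L_H(n,p)=\min_r L_r(n,p)$.

**Theorem 1.** *For every $\gamma>0$ there is $C$ such that, if $Cn^{-1/m_2}\le p\le1$, then a.a.s. every spanning $G\subseteq\Gamma$ with $\delta(G)\ge(1-1/\chi_{cr}+\gamma)np$ has an $H$-tiling missing at most $CL$ vertices.*

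**Theorem 2.** *For every $\varepsilon>0$ there are $c,K>0$ such that, if $p\ge n^{-1/m_2}$ and $L\ge K/p$, then a.a.s. $\Gamma$ has a spanning subgraph of minimum degree at least $(1-\varepsilon)np$ in which at least $cL$ vertices lie in no copy of $H$.*

So for $\gamma<1/\chi_{cr}$, the worst-case leftover is $\Theta(L)$ when $L\ge K/p$, and is $O(1/p)$ otherwise. We do not determine its order in the second case, where it can be zero [19]. If every vertex of $H$ lies in a triangle, then $L\ge p^{-2}$, and the first case covers all $Cn^{-1/m_2}\le p\le1/K$.

To compare with [15], treat $v(F)=3$ and $v(F)\ge4$ separately. This gives
$$L\le\max\Big\{p^{-2},\ \frac{p^{-m_2}}{np^{m_2}}\Big\},$$
with $p^{-1}$ in place of $p^{-2}$ if some vertex of $H$ lies in no triangle. Hence $L=o(p^{-m_2})$ for all $n^{-1/m_2}\ll p\ll1$, unless $m_2=2$ and every vertex lies in a triangle. In that case, Theorem 2 shows that the old bound was sharp.

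Call $(\alpha,t)$ *sufficient* if every sufficiently large graph $D$ with $h\mid v(D)$ and $\delta(D)\ge\alpha v(D)$ has an $H$-tiling missing at most $t$ vertices.

**Theorem 3.** *Let $(\alpha,t)$ be sufficient and let $\gamma,\varepsilon\in(0,1)$. There is $C$ such that, for $p\ge Cn^{-1/m_2}$, a.a.s. the following holds. Let $G\subseteq\Gamma$ be spanning with $\delta(G)\ge(\alpha+\gamma)np$. Let $V'\subseteq V$ have size at least $(1-\gamma/4)n$ and divisible by $h$. If every vertex of $V'$ lies in at least $\varepsilon\Lambda$ copies of $H$ in $G[V']$, then $G[V']$ has an $H$-tiling missing at most $t$ vertices.*

Taking $V'=V$ and $t=0$, this transfers the Kühn–Osthus theorem for every $H$ containing a cycle. For cliques, the logarithm of $n^{3-j}p^{1-\binom j2}$ is convex in $j$, so the three theorems give the following.

**Corollary 4.** *Let $s\ge3$, $0<\gamma<1/s$ and $\varepsilon>0$. There are $C,p_0>0$ such that, for $p\ge Cn^{-2/(s+1)}$, a.a.s. the spanning subgraphs $G\subseteq\Gamma$ with $\delta(G)\ge(1-1/s+\gamma)np$ satisfy the following.*

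1. *If $p\le p_0$, the maximum over $G$ of the number of vertices missed by a largest $K_s$-tiling is $\Theta(\max\{p^{-2},n^{3-s}p^{1-\binom s2}\})$.*
2. *If $s\mid n$ and every vertex of $G$ lies in at least $\varepsilon n^{s-1}p^{\binom s2}$ copies of $K_s$, then $G$ has a $K_s$-factor.*

Part 1 shows that the lower bound for cliques in [15] has the right order. Part 2 answers Question 1 of [15].

**Method.** To prove Theorem 3, we collect copies of $H$ for as long as they noticeably improve tilings of random vertex subsets. The resulting collection is small enough for a union bound. We then show that a collection which cannot be improved already contains the required tiling (Sections 3 and 4). Theorem 1 follows because only $O(L)$ vertices lie in few copies of $H$ (Section 5). Theorem 2 is proved in Section 6.

Combining boosters with a union bound over sparse subgraphs comes from work on Hamiltonicity, such as [14]. The trees of copies in Section 4 are in the spirit of [7, 19].

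## 2. Tools

Copies are labelled, that is, they are injective homomorphisms. This only affects constants. We assume that $n$ is large. The set $T_\pi$ contains each element of $T$ independently with probability $\pi$. We write $S+x$ for $S\cup\{x\}$ and $S-x$ for $S\setminus\{x\}$.

Put $\kappa=1-1/m_2>0$. We always have $p\ge n^{-1/m_2}$, so $np\ge n^\kappa$. If $q\ge An^{-1/m_2}$ with $A\ge1$, then
$$n^{v(F)-2}q^{e(F)-1}\ge A^{e(F)-1}\quad\text{for all }F\subseteq H\text{ with }e(F)\ge1,\qquad\text{and hence}\quad L_r(n,q)\le n/A.\tag{1}$$

We use the standard Chernoff bounds, including the following form. If $Y$ is a sum of independent variables in $[0,2]$, $\mathbb EY\le\mu$ and $0<\delta\le1$, then $\mathbb P(|Y-\mathbb EY|\ge\delta\mu)\le2e^{-\delta^2\mu/6}$.

**Lemma 5** (Kim–Vu [10]). *Fix $k\ge1$. Let $\mathcal A$ be a multiset of $k$-subsets of a set $T$ with $|T|\le n^2$. Let $Y$ count the members contained in $T_\pi$, and put*
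$$\Delta=\max_{A\ne\emptyset}\pi^{k-|A|}\,|\{E\in\mathcal A:A\subseteq E\}|.$$
*With probability at least $1-n^{-4}$, we have $|Y-\mathbb EY|\le\frac12\mathbb EY+\Delta\log^{2k+1}n$.*

Indeed, by [10] a deviation larger than $a_k\lambda^k\sqrt{\Delta\max\{\mathbb EY,\Delta\}}$ has probability $O(e^{-\lambda}|T|^{k-1})$, for a constant $a_k$. Take $\lambda=(2k+3)\log n$ and apply the AM–GM inequality.

**Lemma 6** (the deletion method of Rödl and Ruciński [16]). *Let $Y(R)=\sum_iw_i\mathbf 1[A_i\subseteq R]$, where $w_i\ge0$, $A_i\subseteq T$ and $|A_i|\le k$. Put $\mu=\mathbb EY(T_\pi)$. For each integer $s\ge1$, with probability at least $1-2^{-s}$ there is a set $Z$ with $|Z|\le ks$ and $Y(T_\pi\setminus Z)\le2\mu$.*

*Proof.* Consider the sum of $w_{i_1}\cdots w_{i_s}$ over all sequences of pairwise disjoint sets $A_{i_1},\dots,A_{i_s}\subseteq T_\pi$. Its expectation is at most $\mu^s$. If no $Z$ exists, choosing the sets one at a time shows that the sum exceeds $(2\mu)^s$. Apply Markov's inequality. ∎

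**Lemma 7.** *For every fixed $\eta>0$, a.a.s. $\Gamma$ has the following properties.*

* **(P1)** *All degrees are $(1+o(1))np$.*
* **(P2)** *Each edge lies in at most $n^{-0.9\kappa}\Lambda$ copies of $H$.*
* **(P3)** *For all $X,Z\subseteq V$, the number of pairs $(x,\phi)$, where $x\in X$ and $\phi$ is a copy containing $x$ and a vertex of $Z-x$, is at most*
$$\big(2h^2|X||Z|/n+(|X|+|Z|)n^{-0.8\kappa}\big)\Lambda.$$
*In particular, any two vertices lie in at most $3n^{-0.8\kappa}\Lambda$ common copies.*
* **(P4)** *For every $A\subseteq V$, all but $O_\eta(1/p)$ vertices $x$ satisfy $\big||N_\Gamma(x)\cap A|-p|A|\big|\le\eta np$.*

*Proof.* (P1) follows from Chernoff's bound.

For (P2), apply Lemma 5 to the copies in $K_n$ through a given edge, with that edge removed. Both $\mathbb EY$ and $\Delta$ are $O(\max_Fn^{h-v(F)}p^{e(H)-e(F)})$, where $F\subseteq H$ has at least one edge. By (1), this is $O(\Lambda/(np))$.

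For (P3), fix nonempty $X$ and $Z$. The expected number of pairs is at most $h^2|X||Z|\Lambda/n$. Apply Lemma 6 with $s=\lceil3(|X|+|Z|)\log_2n\rceil$, which allows a union bound over $X$ and $Z$. By (P2), the deleted edges account for $O(sn^{-0.9\kappa}\Lambda)$ pairs.

For (P4), suppose that all vertices of a set $X$ with $|X|\ge K/p$ deviate in the same direction. Then $\sum_{x\in X}|N_\Gamma(x)\cap A|$ differs from its mean by at least $\eta|X|np/2$. For large $K=K(\eta)$ this has probability at most $5^{-n}$, and there are at most $4^n$ pairs $(X,A)$. ∎

The next lemma replaces a subgraph of $\Gamma$ by a dense graph. Its hypothesis is a second-moment condition like that of Schacht [17]. Its proof adapts the hard-core model argument of Campos and Samotij [5].

**Lemma 8.** *For all $k,K\ge1$ and $\delta\in(0,1)$ there are $\theta,c\in(0,1)$ such that the following holds with $q=\theta p$. Let $V'\subseteq V$, let $\mathcal E$ be a multiset of $k$-subsets of $T=\binom{V'}2$, and let $W>0$ satisfy*
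$$\sum_{E,E'\in\mathcal E,\ E\cap E'\ne\emptyset}q^{|E\cup E'|}\le K\frac{(Wq^k)^2}{n^2q}.\tag{2}$$
*With probability at least $1-e^{-cn^2p}$, for every $G\subseteq\Gamma[V']$ containing at most $\delta Wq^k/2$ members of $\mathcal E$, there is a graph $D$ on $V'$ such that*

* *$D$ contains at most $\delta W$ members of $\mathcal E$, and*
* *$\deg_D(v)\ge\deg_G(v)/p-\delta n$ for all but at most $\delta n$ vertices $v\in V'$.*

*Proof.* Let $w(R)$ count the members of $\mathcal E$ contained in $R$. Put
$$\mu=Wq^k,\qquad M=n^2q,\qquad\beta=\frac{2M}{\delta\mu},\qquad\eta=\frac{\delta^2}{8kK},$$
and let $\theta\le\eta^2/2$ be sufficiently small. For $S\subseteq T$ define
$$Z(S)=\mathbb E\,e^{-\beta w(T_q\cup S)},\qquad D(S)=\{f\in T:Z(S+f)\ge(1-\eta)Z(S)\}.$$

Given $G$, choose $S\subseteq G$ minimising $Z(S)(1-\eta)^{-|S|}$, and let $D=D(S)$. By minimality, $G\subseteq D$. Comparing $S$ with $\emptyset$ gives
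$$(1-\eta)^{|S|}\ge Z(S)\ge(1-q)^{|T|}e^{-\beta w(G)}\ge e^{-2M}.$$
Hence $|S|\le s:=2M/\eta$.

*The number of members in $D$.* Let $R=T_q$, and let $R'$ be the random set with $\mathbb P(R'=A)$ proportional to $\mathbb P(R=A)e^{-\beta w(A\cup S)}$. Since $w$ is increasing, each element lies in $R'$ with probability at most $q$, conditionally on all other elements. Exposing the elements one at a time, we can therefore couple the two sets so that $R'\subseteq R$.

Let $f\in D\setminus S$, and let $d_f$ count the members that contain $f$ and lie in $(R'\cup S)+f$. Then
$$\pi_f:=\mathbb P(f\in R'\mid R'-f)=\frac{qe^{-\beta d_f}}{1-q+qe^{-\beta d_f}},\qquad \mathbb E\pi_f=\frac{qZ(S+f)}{Z(S)}\ge(1-\eta)q.$$
So $\mathbb P(f\in R\setminus R')\le\eta q$. If $d_f>1/\beta$ then $\pi_f\le q/2$, and therefore
$$\mathbb P(f\in R',\ d_f>1/\beta)\le\mathbb E(q-\pi_f)\le\eta q.$$

Let $B$ consist of those $f\in R\cap D$ for which $f\in S$, or $f\notin R'$, or $d_f>1/\beta$. Then $\mathbb E|B|\le qs+2\eta q|T|\le2\eta M$. The set $(R\cap D)\setminus B$ contains at most $|R|/\beta$ members. Let $w_f$ count the members in $R$ that contain $f$. By (2), $\mathbb E\sum_fw_f^2\le kK\mu^2/M$. The Cauchy–Schwarz inequality now gives
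$$q^kw(D)=\mathbb E\,w(R\cap D)\le\frac{\mathbb E|R|}\beta+\mathbb E\sum_{f\in B}w_f\le\frac{\delta\mu}4+\sqrt{2\eta kK}\,\mu\le\delta\mu.$$
Thus $w(D)\le\delta W$.

*Degrees.* For a fixed $S$, let $\mathcal B_S$ be the event that at least $\delta n/2$ vertices $v$ have degree more than $p\deg_{D(S)}(v)+\delta np/2$ in $\Gamma\cap(D(S)\setminus S)$. Applying Chernoff's bound to the degree sum of each vertex set gives $\mathbb P(\mathcal B_S)\le2^{n+1}e^{-\delta^4n^2p/96}$. This event is independent of the event $S\subseteq\Gamma$. Moreover,
$$\sum_{|S|\le s}p^{|S|}\le(en^2p/s)^s,\qquad\text{where } s=(2\theta/\eta)n^2p.$$
So for small $\theta$, with probability at least $1-e^{-\delta^4n^2p/200}$, the event $\mathcal B_S$ fails for every $S\subseteq\Gamma$ of size at most $s$. Also, at most $4s/(\delta np)\le\delta n/2$ vertices have degree more than $\delta np/2$ in $S$. Since $G\subseteq\Gamma\cap D$, the degree claim follows. ∎

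## 3. Boosters for hypergraph matchings

This section does not involve $\Gamma$. Fix $\sigma>0$ and an integer $t'\ge0$. Let $V^*$ be a set of size $N$, and let $\mathcal M$ be a family of its subsets. An *$\mathcal M$-matching* is a set of pairwise disjoint members of $\mathcal M$.

For $U\subseteq V^*$, let $f(U)$ be the least number of vertices of $V^*\setminus U$ missed by an $\mathcal M$-matching inside $V^*\setminus U$. Two facts are immediate.

* **(F1)** $f(U\setminus Z)\le f(U)+|Z|$ for every $Z$.
* **(F2)** At least $f(U)$ vertices $x\notin U$ satisfy $f(U+x)\le f(U)-1$, namely those missed by an optimal matching.

A pair $(U,E)$ of disjoint subsets of $V^*$ is a *violation* if
$$f(U\cup E)<\min\{f(U),\ |U|+t'+2\}.$$
Let $\beta_\ell(E)$ be the probability that $(U,E)$ is a violation when $U$ is a uniformly random $\ell$-subset of $V^*$. Call $E$ an *$\mathcal M$-booster* if
$$\sum_{\ell=0}^N\frac{\beta_\ell(E)}{(\ell+1)^2}>N^{-1-\sigma}.$$

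**Lemma 9.** *A sequence $E_1,E_2,\dots$ in which each $E_i$ is an $\{E_1,\dots,E_{i-1}\}$-booster has length $O(N^{1+\sigma}\log N)$.*

*Proof.* The potential
$$\sum_{\ell=0}^N(\ell+1)^{-2}\,\mathbb E_{|U|=\ell}\min\{f(U),\ell+t'+2\}$$
is nonnegative and is $O(\log N)$. Adding $E$ to $\mathcal M$ never increases $f$. If $U\cap E=\emptyset$, the new value of $f(U)$ is at most the old value of $f(U\cup E)$. So adding a booster lowers the potential by more than $N^{-1-\sigma}$. ∎

The next lemma is the central step.

**Lemma 10.** *Given $\sigma,t'$, an integer $a\ge2$ and $c>0$, put $g=a(t'+1)$. For every sufficiently large constant $k$ and all sufficiently large $N$, the following holds. Let $\mathcal N$ be a family of subsets of $V^*$ of size at most $a$, none of which is an $\mathcal M$-booster. Suppose that:*

1. *For each $x\in V^*$ there is $1\le y<a$ such that at least $c\binom Ny$ of the $y$-sets $Y\subseteq V^*-x$ satisfy $Y+x\in\mathcal N$.*
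2. *At least a $1-k^{-3}$ fraction of the $k$-subsets of $V^*$ are* robust*: after deleting any at most $g$ vertices, the rest has an $\mathcal N$-matching missing at most $t'$ vertices.*

*Then some $\mathcal M$-matching misses at most $t'$ vertices of $V^*$.*

*Proof.* Put
$$u=\lceil\log N/\sqrt k\,\rceil,\qquad w=uk,\qquad\zeta=\log^{-2}N,\qquad z=\lfloor(1-\zeta)N/w\rfloor.$$
Order $V^*$ uniformly at random. Split the first $zw$ vertices into consecutive *blocks* $B_1,\dots,B_z$ of size $w$, and split each block into $u$ consecutive *groups* of size $k$. Let $U_j=B_1\cup\dots\cup B_j$. We bound $f(U_j)$ by downward induction on $j$.

**Step 1: typical blocks.** A *link* of $x$ is a nonempty set $Y\not\ni x$ with $Y+x\in\mathcal N$. A set *serves* $x$ if it contains more than $g$ pairwise disjoint links of $x$. Call a block $B$ *typical* if:

* $B$ serves every vertex of $V^*$;
* all but at most $u/(20k^2)$ of its groups are robust;
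* each $x\in B$ is served by all but at most $u/(20k^2)$ of its groups.

Condition on the vertices in any $O(\log N)$ positions. The vertices in $y$ further positions then form a link of a given $x$ with probability at least $c/2$, where $y$ is as in hypothesis 1. So there is $c'=c'(a,c)>0$ such that, for $k\le i\le w$, the vertices in $i$ further positions fail to serve $x$ with probability at most $e^{-c'i}$. Under the same conditioning, a new group fails to be robust with probability at most $2k^{-3}$.

For large $k$, the first condition therefore fails with probability at most $Ne^{-c'w}\le1/N$. For the other two, expose the groups one at a time, starting with the group of $x$ in the third condition. Chernoff's bound gives failure probability at most $(w+1)e^{-\Omega(u)}$. Thus each block is typical with probability $1-N^{-\Omega(1)}$.

**Claim.** *Let $B$ be typical, and let $Z\subseteq B$ with $|Z|\le g$. Then $B\setminus Z$ has an $\mathcal N$-matching missing at most $t'$ vertices, in which the members not contained in a single group cover at most $gu$ vertices.*

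To see this, greedily choose distinct robust groups $Q_1,Q_2,\dots$ disjoint from $Z$, such that $Q_{i+1}$ serves every vertex of $Q_i$. At each step, at most $g+(k+1)u/(20k^2)\le u/(8k)$ unused groups are unsuitable. So when we stop, at most $u/8$ vertices of $B\setminus Z$ lie outside the chosen groups. Each of these vertices is served by at least $u/2$ chosen groups. We can therefore assign them to distinct chosen groups that serve them.

Now process $Q_1,Q_2,\dots$ in turn. Using disjoint links in $Q_i$, cover the at most $t'$ vertices left over from $Q_{i-1}$, and the vertex assigned to $Q_i$ if there is one. These members have at most $g$ vertices in total, so the links can be chosen greedily. By robustness, we can then cover all but at most $t'$ of the remaining vertices of $Q_i$. This proves the claim.

**Step 2: few violations.** Call $S$ *$j$-admissible* if $S=U_{j-1}\cup A$, where $A\subseteq B_j$ differs from an initial segment of $B_j$ in at most $(g+1)u$ vertices. This is a condition on the positions of $S$. For large $k$, the number of $j$-admissible position sets is at most
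$$(w+1)(ek)^{(g+1)u}\le N^{\sigma/2}.$$

Consider violations $(S,E)$ with $S$ $j$-admissible and $E\in\mathcal N$. Let $P_j$ count those with $E\subseteq B_j$. Let $P'_j$ count the triples $(S,E,x)$ in which $(S,E)$ is such a violation, $x\in E$, and $E-x\subseteq B_j$. Call $j$ *good* if $B_j$ is typical, $P_j=0$ and $P'_j\le\zeta j$. Otherwise call $j$ *bad*.

Put $\bar\beta_\ell=\sum_{E\in\mathcal N}N^{-|E|}\beta_\ell(E)$. Since $\mathcal N$ contains no booster and $\sum_EN^{-|E|}<3$,
$$\sum_\ell\frac{\bar\beta_\ell}{(\ell+1)^2}\le3N^{-1-\sigma}.\tag{3}$$
For a fixed admissible position set, $S$ is a uniformly random set of a fixed size between $(j-1)w$ and $jw$. Given $S$, a fixed $y$-set disjoint from $S$ lies in $B_j$ with probability at most $(w/(\zeta N))^y$. Writing $\Sigma_j=\sum_{\ell=(j-1)w}^{jw}\bar\beta_\ell$, we obtain
$$\mathbb EP_j\le N^{\sigma/2+o(1)}\Sigma_j,\qquad\mathbb EP'_j\le N^{1+\sigma/2+o(1)}\Sigma_j.$$
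By Markov's inequality and $j\le N$,
$$\mathbb P(j\text{ is bad})\le N^{-\Omega(1)}+N^{1+\sigma/2+o(1)}\,\Sigma_j/j.$$
For $\ell\le jw$ we have $j^{-2}\le4w^2(\ell+1)^{-2}$. So (3) gives $\mathbb E\sum_{j\text{ bad}}1/j\le N^{-\Omega(1)}$.

Fix an ordering for which this sum is at most $\zeta$. Let $b_j$ be the number of bad indices in $\{1,\dots,j\}$. Then $b_j\le\zeta j$ for every $j$.

**Step 3: removing a good block.** Write $f_j=f(U_j)$. We show that if $j$ is good and $f_j\le t'+j$, then
$$f_{j-1}\le\max\{f_j-1,\ \lfloor\zeta j\rfloor+t'\}.\tag{4}$$
Start with $S=U_j$. We shrink $S$ through $j$-admissible sets without increasing $f(S)$. Every $j$-admissible $U$ satisfies $f_j<|U|+t'+2$. So if $f(U\cup E)\le f_j$ and the disjoint pair $(U,E)$ is not a violation, then $f(U)\le f(U\cup E)$.

First perform the following operation $t'+1$ times, stopping early if $f(S)\le\zeta j$. Since $f(S)>\zeta j\ge P'_j$, (F2) gives a vertex $x\notin S$ with $f(S+x)\le f(S)-1$ that is not the last entry of any triple counted by $P'_j$. At most $g$ vertices have been removed so far, so $x$ has a link $Y\subseteq S\cap B_j$. By the choice of $x$, the pair $(S\setminus Y,Y+x)$ is not a violation. Hence
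$$f(S\setminus Y)\le f(S+x)\le f(S)-1.$$
Replace $S$ by $S\setminus Y$.

After these operations, $f(S)\le\max\{f_j-t'-1,\lfloor\zeta j\rfloor\}$, and $Z=U_j\setminus S$ has at most $g$ vertices. Take the matching of $B_j\setminus Z$ given by the claim, and remove its members from $S$ one at a time. Remove first those not contained in a single group, and then the others, group by group, from the end of the block.

Throughout, $S\cap B_j$ differs from an initial segment in at most $g+gu+k+t'\le(g+1)u$ vertices. So $S$ stays admissible. As $P_j=0$, no removal increases $f(S)$. At the end, $S$ consists of $U_{j-1}$ and at most $t'$ other vertices, and (F1) gives (4).

**Step 4: induction.** We show that
$$f_j\le t'+j-(w+1)b_j\qquad\text{for }j=z,z-1,\dots,0.$$
For $j=z$ this holds because $f_z\le\zeta N+w=o(z)$ and $(w+1)b_z=o(z)$. Suppose it holds for some $j\ge1$.

If $j$ is bad, then $f_{j-1}\le f_j+w$ by (F1), and $b_{j-1}=b_j-1$. The bound for $j-1$ follows.

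If $j$ is good, then $b_{j-1}=b_j$. By (4), it suffices to check that $\lfloor\zeta j\rfloor+(w+1)b_{j-1}\le j-1$. For $j=1$ both sides are $0$. For $j\ge2$ the left side is at most $(w+2)\zeta j\le j/2$.

Taking $j=0$ gives $f(\emptyset)\le t'$. ∎

## 4. Proof of Theorem 3

We may assume $h\mid t$, since $t$ can be rounded down to a multiple of $h$. Put
$$t'=t+h-1,\qquad\sigma=\kappa/10,\qquad J=\lceil1/\sigma\rceil,\qquad b=(h-1)^2,\qquad a=hb^J,$$
$$\lambda=\varepsilon2^{-h-1},\qquad c=\tfrac18\Big(\frac{\lambda}{4h}\Big)^{b^J},\qquad m=\lceil n^\sigma\rceil,\qquad M=\lceil n^{1-\kappa/2}\rceil.$$
Choose a large constant $k$, then a small $\delta>0$, and then a large $C$.

### Two more properties of $\Gamma$

A *record* consists of a set $V^*\subseteq V$ of size $N\ge n/2$, together with a sequence $\mathcal M$ of subsets of $V^*$ of size at most $a$, each of which is a booster for its predecessors. The set of records does not depend on $\Gamma$. By Lemma 9, there are at most $2^{n^{1+2\sigma}}$ records.

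Call a copy of $H$ *boosting* if its vertex set is an $\mathcal M$-booster. A.a.s. the following holds.

**(P5)** *For every record and every spanning $G\subseteq\Gamma$ with no boosting copy, there is a graph $D$ on $V$ with at most $\delta n^h$ boosting copies, such that $\deg_D(v)\ge\deg_G(v)/p-\delta n$ for all but at most $\delta n$ vertices $v$.*

To prove this, apply Lemma 8 to the edge sets of the boosting copies in $K_n$, with $W=n^h$. Pairs of copies intersecting in a copy of $F\subseteq H$ contribute $O\big((Wq^{e(H)})^2/(n^{v(F)}q^{e(F)})\big)$ to the sum in (2). So by (1), condition (2) holds with $K=K(H)$ once $C\theta\ge1$. Since $n^2p\ge n^{1+10\sigma}$, we can take a union bound over all records.

Given a record, call $x\in V^*$ *$j$-deficient* if, for $y=(h-1)b^j$, fewer than $c\binom Ny$ of the $y$-sets $Y\subseteq V^*-x$ are such that $Y+x$ is not a booster.

An *extension* of a vertex set $A$ is a family $(\phi_v)_{v\in A}$ of vertex-disjoint copies of $H$, with $\phi_v$ containing $v$. Its *body* is the set of its vertices outside $A$.

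A *test* consists of:

* a record and an integer $0\le j\le J$;
* pairwise disjoint $b^j$-sets $A_1,\dots,A_M\subseteq V$;
* for each $i$, a vertex $x_i\in V^*$ and an initial segment $\mathcal M_i$ of the record for which $x_i$ is $j$-deficient.

An extension of $A_i$ is *quiet* if its body $Y$ lies in $V^*-x_i$ and $Y+x_i$ is not an $\mathcal M_i$-booster. Each body arises from at most $y!\,h^{b^j}$ extensions of $A_i$ in $K_n$. So the expected number of quiet extensions of $A_i$ in $\Gamma$ is at most $c(h\Lambda)^{b^j}$.

There are at most $2^{2n^{1+2\sigma}}$ tests. Lemma 6 with $s=\lceil n^{1+3\sigma}\rceil$ therefore shows that a.a.s. the following holds.

**(P6)** *For every test, one can delete $O(n^{1+3\sigma})$ edges of $\Gamma$ so that at most $2Mc(h\Lambda)^{b^j}$ quiet extensions remain in total.*

Fix $\Gamma$ satisfying (P1)–(P6), and let $G$ and $V'$ be as in the theorem.

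### Reservoirs

A *$W$-copy at $v$* is a copy of $H$ in $G[V']$ that contains $v$ and has all its other vertices in $W$.

Choose disjoint subsets of $V'$ at random. Each vertex independently goes to $V_0$ with probability $1/2$, to each of $R'_1,\dots,R'_J$ with probability $1/(4J)$, to each of $R_1,\dots,R_J$ with probability $1/\log n$, and otherwise to none of these sets.

Apply Lemma 5 to the copies containing a given vertex, noting that $\Delta\le3n^{-0.8\kappa}\Lambda$ by (P3). We find an outcome in which $R=\bigcup_iR_i$ has size $O(n/\log n)$, and every $v\in V'$ has

* at least $\lambda\Lambda$ $V_0$-copies,
* $\Omega(\Lambda)$ $R'_i$-copies for each $i$, and
* at least $\Lambda/\log^hn$ $R_i$-copies for each $i$.

**Claim A.** *Let $W_1,\dots,W_J\subseteq V'$ be disjoint. Suppose every $v\in V'$ has at least $\mu\Lambda$ $W_i$-copies for each $i$, where $\log^{-h}n\le\mu\le1$. Suppose at most $\mu n/(8h^3)$ requests arrive one at a time, each naming a vertex of $V'\setminus\bigcup_iW_i$, and no vertex is named more than $m$ times. Then each request $v$ can be answered on arrival with a $W_i$-copy at $v$, for some $i$, so that no vertex of $\bigcup_iW_i$ is used twice.*

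*Proof.* Answer each request using the least possible $i$, and skip it if there is none. Let $n_i$ count the requests not answered in $W_1,\dots,W_{i-1}$. Let $Z$ be the set of vertices of $W_i$ that are eventually used, so $|Z|\le hn_i\le\mu n/(8h^2)$. Let $X$ be the set of vertices named by the $n_{i+1}$ requests not answered in $W_1,\dots,W_i$.

Every $W_i$-copy at a vertex of $X$ meets $Z$. So (P3) gives $\mu|X|\le\mu|X|/2+|Z|n^{-0.8\kappa}$. Hence
$$n_{i+1}\le m|X|\le2hm\mu^{-1}n^{-0.8\kappa}n_i\le n^{-\sigma}n_i,$$
and so $n_{J+1}<1$. ∎

Apply Claim A to $R'_1,\dots,R'_J$, with one request for each vertex of $R$. This gives disjoint copies of $H$, called *cells*, that cover $R$. Each cell contains exactly one vertex of $R$. Let $V^*$ be the set of vertices of $V'$ in no cell, and let $N=|V^*|$. Then $V_0\subseteq V^*$ and $N\ge(1-\gamma/3)n$.

### Substitutes

All further requests belong to a single application of Claim A to $R_1,\dots,R_J$.

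To *expand* a vertex $v\in V'\setminus R$, make $m$ requests for $v$. The $i$-th answer uses $h-1$ vertices of $R$, and we *allocate* their $h-1$ cells. Let $A_i(v)$ be the set of the other $b$ vertices in these cells.

Each $x\in V^*$ has a *level* $j$, and $m^j$ *substitutes*, which are sets of size $b^j$. Initially the level is $0$, and the only substitute is $\{x\}$. To *promote* $x$, we expand every vertex of every substitute $A$ of $x$, replace each $A$ by the $m$ sets $\bigcup_{v\in A}A_i(v)$ for $i\in[m]$, and raise the level by one.

No cell is allocated twice. So all substitutes ever created are pairwise disjoint, and no vertex is expanded twice.

For each substitute $A$ of $x$, there is a union $T$ of cells allocated during promotions of $x$ such that
$$A\subseteq T+x\quad\text{and}\quad G[(T+x)\setminus A]\text{ has an }H\text{-factor}.\tag{5}$$
At level $0$, take $T=\emptyset$. When $A$ is replaced by $\bigcup_{v\in A}A_i(v)$, add the $i$-th answers to the factor, and add their cells to $T$.

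Call a subset of $V^*$ *available* if it is of one of two types:

* the vertex set of a copy of $H$ in $G[V^*]$;
* a set $Y+x$, where $Y\subseteq V^*-x$ is the body of an extension in $G$ of a current substitute of $x$.

For the second type, (5) shows that $G[(Y+x)\cup T]$ has an $H$-factor. Disjoint sets of this type have different vertices $x$, so they use different cells. Each unused cell is itself a copy of $H$. This proves:

**(★)** *Given pairwise disjoint sets, each available at some time, their union together with all the cells has an $H$-factor in $G$.*

### The process

Start with the empty sequence $\mathcal M$, and repeat the following.

1. If some available set is an $\mathcal M$-booster, append it to $\mathcal M$.
2. Otherwise, if some vertex $x$ of level $j$ is $j$-deficient, *select* $x$ and promote it.
3. Otherwise, stop.

**Claim B.** *For each $j\le J$, fewer than $M/m^j$ vertices are selected at level $j$. All promotions can be carried out.*

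*Proof.* Suppose the first assertion holds up to and including some selection. Since $m^J>M$, no vertex of level $J$ has been selected. Moreover, the selections so far require at most $\sum_{j<J}Mmb^j=O(n^{1-0.4\kappa})$ requests, so Claim A answers them all.

It remains to rule out a first selection that breaks the bound, say at level $j$. At that moment, the vertices selected at level $j$ have had at least $M$ level-$j$ substitutes in total. Choose $M$ of them, $A_1,\dots,A_M$. Let $x_i$ be the owner of $A_i$, and let $\mathcal M_i$ be the sequence at the time $x_i$ was selected at level $j$. These data form a test. Rule 1 did not apply at those times, so every extension of $A_i$ in $G$ with body in $V^*-x_i$ is quiet.

Delete the edges given by (P6). By (P2), they lie in $O(n^{1+3\sigma-0.9\kappa}\Lambda)=o(M\Lambda)$ copies. So all but $o(M)$ vertices of $V'$ retain at least $\lambda\Lambda/2$ of their $V_0$-copies. As the $A_i$ are disjoint, at least $M/2$ of them consist only of such vertices.

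For each of these sets, choose an extension one copy at a time. By (P3), avoiding a bounded number of other vertices excludes only $o(\Lambda)$ copies. We obtain at least $(\lambda\Lambda/4)^{b^j}$ extensions with body in $V_0-x_i$. Therefore
$$\tfrac M2(\lambda\Lambda/4)^{b^j}\le2Mc(h\Lambda)^{b^j},$$
which contradicts the choice of $c$. ∎

Levels never exceed $J$, so available sets have size at most $a$. By Lemma 9 and Claim B, the process stops. For the final $\mathcal M$, let $\mathcal N$ be the family of all non-boosters of size at most $a$. We check the hypotheses of Lemma 10.

Hypothesis 1 holds because rule 2 does not apply.

Since rule 1 does not apply, $G$ has no boosting copy. Let $D$ be the graph given by (P5). All but at most $\delta n$ vertices have at least $(\alpha+\gamma/2)N$ neighbours in $V^*$ in the graph $D$. Let $Q$ be a uniformly random $k$-subset of $V^*$. With probability at least
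$$1-2k\delta-(2k)^h\delta-ke^{-\Omega(\gamma^2k)}\ge1-k^{-3},$$
the graph $D[Q]$ has minimum degree at least $(\alpha+\gamma/4)k$ and contains no boosting copy.

Any such $Q$ is robust. Indeed, delete any at most $g=a(t'+1)$ vertices, and then at most $h-1$ more to make the order divisible by $h$. The minimum degree is still at least $\alpha k$. As $(\alpha,t)$ is sufficient, the remaining graph has an $H$-tiling missing at most $t$ vertices. The vertex sets of its copies belong to $\mathcal N$. So hypothesis 2 holds.

By Lemma 10, some $\mathcal M$-matching misses at most $t'$ vertices of $V^*$. By (★), $G[V']$ has an $H$-tiling missing at most $t+h-1$ vertices. The number missed is a multiple of $h$, so it is at most $t$. ∎

## 5. Few vertices lie in few copies

In this section, put $s=\chi-1$, $\rho=1/s$ and $\eta=\gamma/10$. We may assume that $\gamma$ is small.

**Proposition 11.** *For every $\gamma>0$ there are $\varepsilon,C_1>0$ such that, for $p\ge C_1n^{-1/m_2}$, a.a.s. the following holds. In every spanning $G\subseteq\Gamma$ with $\delta(G)\ge(1-\rho+\gamma)np$, at most $C_1L$ vertices lie in fewer than $\varepsilon\Lambda$ copies of $H$.*

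Fix $r\in V(H)$ with $L_r(n,p)=L$, and let $d=\deg_H(r)$. We first treat the case in which only the edges at $r$ come from $\Gamma$.

**Lemma 12.** *There are $c_1>0$ and $K_1\ge1$, depending only on $H$ and $\eta$, such that a.a.s. the following holds. Let $D$ be any graph on a subset of $V$ of size at least $(1-\eta)n$, with $\delta(D)\ge(1-\rho+8\eta)n$. Then all but at most $K_1L$ vertices $x\in V$ have this property: for every $A\subseteq N_\Gamma(x)$ with $|A|\ge(1-\rho+9\eta)np$, at least $c_1n^{h-1}p^d$ embeddings of $H-r$ into $D$ map $N_H(r)$ into $A$.*

*Proof.* Let $\xi$ be small in terms of $\eta$ and $s$. Apply the degree form of the regularity lemma [12] to $D$, and discard the exceptional set. This gives a subgraph $D'$ on at least $(1-2\eta)n$ vertices with $\delta(D')\ge(1-\rho+6\eta)n$. Its vertices are split into $O(1)$ independent clusters of equal size. Each pair of clusters is $\xi$-regular, with density $0$ or at least $\eta$. Let $D^+$ be obtained from $D'$ by making every pair of positive density complete.

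For $\mathbf y\in V^s$, let $\operatorname{ext}(\mathbf y)$ be the fraction of $\mathbf z\in V^{s+1}$ such that $z_iz_j$ and $y_iz_j$ are edges of $D'$ whenever $i\ne j$.

*Most cliques of $D^+$ extend.* Let $V_1,\dots,V_s$ be clusters that are pairwise adjacent in $D^+$. By the minimum degree, some cluster $V_{s+1}$ is adjacent to all of them. By regularity, for all but an $s(s+1)\xi$ fraction of $\mathbf y\in V_1\times\dots\times V_s$, each set $V_j\cap\bigcap_{i\ne j}N_{D'}(y_i)$ has size at least $(\eta/2)^s|V_j|$. For such $\mathbf y$, the counting lemma applied to these $s+1$ sets gives $\operatorname{ext}(\mathbf y)=\Omega(1)$. So for a large constant $\ell$, the function
$$\psi(\mathbf y)=\mathbf 1[\mathbf y\text{ is a clique of }D^+]\,(1-\operatorname{ext}(\mathbf y))^\ell$$
has average at most $\eta^s/4$ on $V^s$.

*Passing to neighbourhoods.* A *box* is a product of $s$ subsets of $V$. The function $\operatorname{ext}$ is an average of indicators of boxes, and the cliques of $D^+$ form $O(1)$ disjoint boxes. Intersections of boxes are boxes. Hence $\psi=\sum_i\lambda_i\mathbf 1_{B_i}$ for some boxes $B_i$, with $\sum_i|\lambda_i|=O(1)$.

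Fix a small $\eta'>0$. By (P1) and (P4), the densities of a given box in $N_\Gamma(x)^s$ and in $V^s$ differ by at most $\eta'$, for all but $O(1/p)$ vertices $x$. By averaging, for all but $O(1/p)$ vertices $x$, the boxes for which this fails have total weight $\sum|\lambda_i|$ at most $\eta'$. If $\eta'$ is small enough, then for these $x$,
$$\psi\text{ has average at most }\eta^s/2\text{ on }N_\Gamma(x)^s.\tag{6}$$

*Finding cliques in $A$.* Let $D^*=D'$ if $r$ lies in a triangle of $H$, and let $D^*=D^+$ otherwise. Call $y\in V(D')$ *bad for $x$* if $|N_\Gamma(x)\setminus N_{D^*}(y)|>\rho np$. By (P4), each $y$ is bad for $O(1/p)$ vertices $x$.

If $D^*=D'$, then $L\ge p^{-2}$, and double counting shows that only $O(p^{-2})$ vertices $x$ have more than $\eta np$ bad vertices. If $D^*=D^+$, then there are only $O(1)$ distinct neighbourhoods, so only $O(1/p)$ vertices $x$ have any bad vertex.

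In both cases, all but $O(L)$ vertices $x$ satisfy (6), have at most $\eta np$ bad vertices, and have at most $3\eta np$ neighbours outside $V(D')$. Fix such an $x$, and a set $A$ as in the statement.

At least $(1-\rho+5\eta)np$ vertices of $A$ lie in $V(D')$ and are not bad. Among them, we can greedily choose an ordered $s$-clique of $D^*$, with at least $5\eta np$ choices at each step. These cliques make up at least a $2\eta^s$ fraction of $N_\Gamma(x)^s$. By (6), at least half of them have $\psi<1/2$, and hence $\operatorname{ext}\ge1/(2\ell)$.

*Embedding $H-r$.* It follows that a set $P\subseteq(A\times V)^s\times V$ of density $\pi=\Omega(1)$ is formed by the tuples $((y_1,z_1),\dots,(y_s,z_s),z_{s+1})$ in which $\mathbf y$ is a clique of $D^*$ and $\mathbf z$ is counted by $\operatorname{ext}(\mathbf y)$. Sample $h$ independent uniform elements from each of the $s+1$ factors. By $s+1$ applications of Jensen's inequality, all transversals lie in $P$ with probability at least $\pi^{h^{s+1}}$.

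Colour $H$ properly with colours $1,\dots,s+1$ so that $r$ has colour $s+1$. Give each vertex of $H-r$ its own sample from the factor of its colour. Map the vertex to the $y$-coordinate of its sample if it is adjacent to $r$, and to the $z$-coordinate otherwise.

If all transversals lie in $P$, this map is a homomorphism into $D'$. Here we use that two neighbours of $r$ can be adjacent only when $D^*=D'$. The map is uniformly distributed among $|A|^dn^{h-1-d}$ maps, and it is injective with probability $1-o(1)$. The lemma follows. ∎

*Proof of Proposition 11.* Let $k=e(H)-d$, which is at least $1$ because $H$ contains a cycle. Let $\delta=\min\{c_1/3,\eta/3\}$, and let $K=K(H)$ be large. Take $\theta$ and $c$ from Lemma 8, and put
$$q=\theta p,\qquad\varepsilon=\delta\theta^k/2,\qquad x_0=\lceil4K_1L_r(n,q)\rceil.$$
Then $4K_1L\le x_0=O(L)$. By (1), for large $C_1$ we have $q\ge n^{-1/m_2}$, $x_0\le C_1L$ and $x_0\le\min\{c/4,\eta/2\}\,n$.

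Fix $X\subseteq V$ of size $x_0$, and put $V'=V\setminus X$ and $W=x_0n^{h-1}p^d$. Consider the copies $\phi$ of $H$ in $K_n$ that map $r$ into $X$ and all other vertices into $V'$. Let $I_\phi$ be the set of the $d$ edges of $\phi$ at $\phi(r)$, and let $E_\phi$ be the set of its other $k$ edges.

For a graph $B$ between $X$ and $V'$, let $\mathcal E_B$ be the multiset of all $E_\phi$ with $I_\phi\subseteq B$. For $\mathcal E_B$, the left side of (2) is
$$\Sigma(B)=\sum_{\phi,\phi':\ E_\phi\cap E_{\phi'}\ne\emptyset}q^{|E_\phi\cup E_{\phi'}|}\,\mathbf 1[I_\phi\cup I_{\phi'}\subseteq B].$$

To estimate $\mathbb E\,\Sigma(\Gamma[X,V'])$, group the pairs by the preimage $F\subseteq H$ of their intersection under $\phi$. This graph has an edge not containing $r$. Since $q\le p$, its contribution is
$$O\Big(\frac{(Wq^k)^2}{n^{v(F)}q^{e(F)}}\Big)\ \text{ if }r\notin V(F),\qquad O\Big(\frac{(Wq^k)^2}{x_0n^{v(F)-1}q^{e(F)}}\Big)\ \text{ if }r\in V(F),$$
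with constants depending only on $H$. Both denominators are at least $n^2q$: the first by (1), and the second because $x_0\ge L_r(n,q)$.

Apply Lemma 6 with failure probability at most $n^{-2x_0}$. A.a.s., for every $X$ there is a set $Z_X$ of $O(x_0\log n)$ edges such that $\mathcal E_B$ satisfies (2) for every $B\subseteq\Gamma[X,V']\setminus Z_X$.

The graph $\Gamma[V']$ is independent of $\Gamma[X,V']$. Expose $\Gamma[X,V']$ first. If it has at most $2x_0np$ edges, as it does under (P1), apply Lemma 8 to each of its subgraphs $B$ for which (2) holds. The total failure probability over all $X$ and $B$ is at most $2^n2^{2x_0np}e^{-cn^2p}=o(1)$. We may therefore assume that all these conclusions hold, together with Lemmas 7 and 12.

Suppose now that $G$ has a set $X$ of $x_0$ vertices, each lying in fewer than $\varepsilon\Lambda$ copies. Let $B=G[X,V']\setminus Z_X$. Then $G[V']$ contains at most $\varepsilon x_0\Lambda=\delta Wq^k/2$ members of $\mathcal E_B$. Let $D$ be the graph given by Lemma 8. It contains at most $\delta W$ members.

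By (P4), all but $o(n)$ vertices have at most $\eta np$ neighbours in $X$. So all but $(\delta+o(1))n$ vertices of $D$ have degree at least $(1-\rho+9\eta-\delta)n$. After deleting the exceptions, $D$ satisfies the hypotheses of Lemma 12.

Since $np\gg\log n$, at most $x_0/4$ vertices of $X$ meet more than $\eta np$ edges of $Z_X$. So for at least $x_0/2$ vertices $x\in X$, Lemma 12 applies with $A=N_{G\setminus Z_X}(x)$. Thus $D$ contains at least $c_1W/2>\delta W$ members of $\mathcal E_B$, a contradiction. ∎

*Proof of Theorem 1.* Since $\chi_{cr}>\chi-1$, Proposition 11 applies. Let $X_0$ be the set of vertices lying in fewer than $\varepsilon\Lambda$ copies, so $|X_0|\le C_1L$. By (1), taking $C$ large makes $C_1L/n$ as small as we wish.

Delete $X_0$. Then repeatedly delete any vertex that lies in fewer than $\varepsilon\Lambda/2$ copies in the remaining graph. If $X_0=\emptyset$, nothing is deleted. Otherwise, suppose the set $X$ of further deletions reaches size $|X_0|$. Each $x\in X$ lies in at least $\varepsilon\Lambda/2$ copies meeting $(X_0\cup X)-x$. So (P3) gives
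$$\varepsilon/2\le4h^2|X_0|/n+3n^{-0.8\kappa},$$
which is false. Hence at most $2C_1L$ vertices are deleted in all.

Delete at most $h-1$ more vertices to obtain a set $V'$ of size divisible by $h$. By (P3), every vertex of $V'$ lies in at least $\varepsilon\Lambda/3$ copies in $G[V']$. By [18], the pair $(1-1/\chi_{cr},t)$ is sufficient for some $t=t(H)$. Theorem 3 now gives a tiling of $G$ missing at most $2C_1L+h+t\le CL$ vertices. ∎

## 6. Proof of Theorem 2

We refine the deletion constructions of [4, 9, 15]. Choose $c$ small in terms of $H$ and $\varepsilon$, and then $K$ large. Fix $X\subseteq V$ of size $x=\lceil cL\rceil$. Then $x\le2cL\le2cn$ and $xp\ge cK\ge1$.

For each $r\in V(H)$ we have $L_r>1/p$. So $L_r$ is attained by some subgraph $F_r$. Fix an edge $e_r$ of $F_r-r$.

**First deletion.** Delete all edges inside $X$. For each $w\notin X$ with more than $2xp$ neighbours in $X$, delete all edges between $w$ and $X$. Call the resulting graph $\Gamma'$.

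A.a.s. every vertex has at most $3cnp$ neighbours in $X$ in $\Gamma$. For a fixed $v\in X$, the events "$vw$ is an edge and is deleted", for $w\notin X$, are independent. Each has probability at most
$$p\cdot\mathbb P\big(\mathrm{Bin}(x-1,p)>2xp-1\big)\le cp,$$
because $xp$ is large. So a.a.s. every vertex loses at most $5cnp$ edges.

**Second deletion.** For each $r$, and each embedding $\phi$ of $F_r$ into $\Gamma'$ with $\phi(r)\in X$, delete the edge $\phi(e_r)$. No copy of $H$ in the remaining graph meets $X$.

Fix $r$, an endpoint $a$ of $e_r$, and $w\in V$. Let $Y$ count these embeddings with $\phi(a)=w$. We show that a.a.s. $Y\le9cnp$ for all choices of $r$, $a$ and $w$. Then every vertex loses at most $(5+18h)cnp$ edges in total, and the theorem follows from (P1).

Write $F=F_r$ and
$$\mu=xn^{v(F)-2}p^{e(F)}=xnp/L_r\le2cnp.$$
Let $F'\subseteq F$ consist of the vertex $a$ and a nonempty set of edges with their endpoints. Given an embedding of $F'$, the expected number of ways to complete it is at most
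$$\mu_{F'}=\begin{cases}\mu/(n^{v(F')-1}p^{e(F')})&\text{if }r\notin V(F'),\\ n^{v(F)-v(F')}p^{e(F)-e(F')}&\text{if }r\in V(F').\end{cases}$$
We have $\mu_{F'}\le1$ unless $F'$ is the single edge $ra$:

* If $r\notin V(F')$, then $\mu_{F'}\le\mu/(np)$ by (1).
* If $r\in V(F')$ and $e(F'-r)\ge1$, then $\mu_{F'}\le1$ because $F$ attains the maximum defining $L_r$.
* If all edges of $F'$ contain $r$ and $ra\notin E(F')$, then $\mu_{F'}=\mu/(x(np)^{e(F')})$.
* If all edges of $F'$ contain $r$ and $ra\in E(F')$, then $\mu_{F'}=\mu/(xp(np)^{e(F')-1})$.

Suppose first that $ra\notin E(F)$ or $xp\ge n^{\kappa/2}$. Apply Lemma 5 to the embeddings of $F$ into $\Gamma$ with $\phi(r)\in X$ and $\phi(a)=w$. Their expected number is at most $\mu$, and $\Delta=O(1+\mu n^{-\kappa/2})$. So $Y\le2\mu+o(np)$.

Suppose instead that $ra\in E(F)$ and $xp<n^{\kappa/2}$. For each $v\in X$, apply Lemma 5 to the embeddings into $\Gamma$ of $F$ without the edge $ra$ that send $r$ to $v$ and $a$ to $w$. Their expected number is at most $\mu/(xp)$, and $\Delta=O(1)$. In $\Gamma'$, the vertex $w$ has at most $2xp$ neighbours in $X$. Hence
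$$Y\le2xp\Big(\frac{2\mu}{xp}+\log^{O(1)}n\Big)\le4\mu+o(np).$$

In both cases $Y\le9cnp$. There are $O(n^2)$ applications of Lemma 5, so a.a.s. all of them succeed. ∎
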